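\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\del}{\backslash}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cl}{\operatorname{cl}}

\title[Excluded minors of unbounded branch-width]{The excluded minors for frame matroids and for lifted-graphic matroids have unbounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frame matroids and lifted-graphic matroids are two minor-closed classes of matroids that arise from biased graphs. Chen and Geelen conjectured that the excluded minors for each class have bounded branch-width. We disprove both conjectures. Every graph with a $4$-colouring of a certain kind gives an excluded minor for each class, and every graphic matroid is a minor of a $6$-connected excluded minor of this form. Conversely, we prove that every $6$-connected excluded minor of sufficiently large branch-width has this form. In particular, both conjectures hold for $7$-connected matroids and fail for $6$-connected ones.
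\end{abstract}

\maketitle

\section{Introduction}
Our matroid terminology is that of Oxley \cite{Oxley}. A {\sl biased graph} is a graph with a family of {\sl balanced} cycles such that no theta-subgraph contains exactly two of them. Zaslavsky \cite{Zas91} defined two matroids on its edge set. In the {\sl frame matroid}, a set is independent if it has no balanced cycle and each of its components has at most one cycle. In the {\sl lifted-graphic matroid}, a set is independent if it has no balanced cycle and at most one cycle in all. Each construction gives a minor-closed class.

When no cycle is balanced, we obtain the bicircular matroids and the bicircular lift matroids. Chen \cite{Chen16} proved that the matroids that are graphic or bicircular lift have finitely many excluded minors, and DeVos, Funk, Goddyn and Royle \cite{DFGR} did the same for bicircular matroids. The two full classes have finitely many excluded minors of each rank, as Funk and Mayhew \cite{FM} showed. However, Chen and Geelen \cite{CG} found an infinite sequence of excluded minors for each. They suggested that the large excluded minors might still admit an explicit description, and as a first step they proposed the following.

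\begin{conj}(\cite{CG}, Conjectures 1.3 and 1.4.)\label{conj}
The excluded minors for the class of lifted-graphic matroids have bounded branch-width, and so do those for the class of frame matroids.
\end{conj}

We show that both statements are false, and we determine the $6$-connected excluded minors of large branch-width.

A {\sl Kempe graph} is a simple graph $K$ with a partition of $V(K)$ into independent sets $V_1,\ldots,V_4$ and pairwise non-adjacent {\sl terminals} $t_i\in V_i$, such that for all $i\neq j$ the set $V_i\cup V_j$ induces a path $P_{ij}$ from $t_i$ to $t_j$. Its edge set is partitioned into
\[P_1=P_{14}\cup P_{23},\qquad P_2=P_{24}\cup P_{13},\qquad P_3=P_{34}\cup P_{12}.\]
A {\sl $2$-forest} of $K$ is a spanning forest with exactly two components. Throughout the paper, $\cC$ is either the class of frame matroids or the class of lifted-graphic matroids. Define a matroid $M_\cC(K)$ on $E(K)$ as follows.
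\begin{itemize}
\item For frame matroids, its bases are the $2$-forests other than $P_1,P_2,P_3$ in which each component contains a terminal.
\item For lifted-graphic matroids, its bases are $P_1,P_2,P_3$ and the $2$-forests in which each component contains an odd number of terminals.
\end{itemize}

\begin{thm}\label{main}
\mbox{}
\begin{itemize}
\item[(1)] For every Kempe graph $K$, the matroid $M_\cC(K)$ is an excluded minor for $\cC$.
\item[(2)] Every graphic matroid with $m\geq1$ elements is a minor of some $M_\cC(K)$ with $24m+6$ elements.
\item[(3)] Every graphic matroid is a minor of some $6$-connected $M_\cC(K)$.
\end{itemize}
\end{thm}

\begin{thm}\label{converse}
There is an integer $k$ such that every $6$-connected excluded minor for $\cC$ with branch-width greater than $k$ is $M_\cC(K)$ for some Kempe graph $K$. In particular, every $7$-connected excluded minor for $\cC$ has branch-width at most $k$.
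\end{thm}

The construction builds on that of Chen and Geelen \cite{CG}, which comes from Chen and Whittle \cite{CW}. They start with a matroid that has two graphs and spoil each graph by changing the rank of one set. Their graphs are rings of $4$-cycles, which have bounded width. Our starting point is that the set to be changed need only consist of two induced paths covering the vertices, and this puts no bound on the width. Using three graphs instead of two allows $6$-connectivity. The closest predecessor of Theorem \ref{converse} is Chen's determination of the $9$-connected excluded minors for quasi-graphic matroids \cite{Chen9}. From that work we borrow the idea of recognising a vertex by its non-graphic hyperplane.

Section 2 collects definitions and basic results. Theorem \ref{main} is proved in Sections 3 and 4. In Section 5 we find an element that can be added back to any graph representing its deletion, and in Section 6 we use it to prove Theorem \ref{converse}.

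We do not estimate $k$, and we do not classify the excluded minors that have lower connectivity or small branch-width.

\section{Preliminaries}
Set $\lambda_M(X):=r(X)+r(E(M)-X)-r(M)$. Graphs may have loops and parallel edges, and their connectivity is that of the underlying simple graph. Set $|G|:=|V(G)|$. A {\sl link} is an edge that is not a loop. We identify an edge set $X$ with the subgraph $G|X$ that it forms, and write $V(X)$ for its vertex set. A {\sl handcuff} consists of two cycles with exactly one common vertex, or of two disjoint cycles and a minimal path joining them. We use Whitney's theorem, that a simple $3$-connected graph is determined by its cycle matroid, without reference.

In this paper, a {\sl framework} for a matroid $M$ is a connected graph $G$ with $E(G)=E(M)$ and $|G|=r(M)$ such that, for each vertex $v$, the {\sl star}
\[D_G(v):=E(M)-\cl(E(G-v))\]
contains every link at $v$. This is a special case of the notion introduced by Geelen, Gerards and Whittle \cite{GGW}. A cycle of $G$ is {\sl balanced} if it is a circuit of $M$, and a subgraph is {\sl balanced} if all its cycles are. A {\sl bracelet} is a union of two vertex-disjoint unbalanced cycles. The next lemma is essentially contained in \cite{BFS,GGW}.

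\begin{lem}\label{basic}
Let $G$ be a framework for $M$, and let $X,Y$ be subgraphs.
\begin{itemize}
\item[(a)] $X$ spans no link with an end outside $V(X)$. So no circuit has a vertex of degree one.
\item[(b)] $r(X)\leq|V(X)|$. If $X$ is balanced then $M|X=M(G|X)$; otherwise $r(X)>r_{M(G)}(X)$.
\item[(c)] If $X,Y$ are connected and balanced, and $X\cap Y$ is non-empty and connected, then $X\cup Y$ is balanced.
\item[(d)] If $X$ is a component of $Y$, then $\lambda_{M|Y}(X)\leq1$.
\item[(e)] If $X,Y$ are connected and vertex-disjoint, then the bracelets with one cycle in each are all dependent or all independent.
\item[(f)] Every circuit is a balanced cycle, a theta, a handcuff or a bracelet.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the definition. Starting from a non-empty $X$, we can reach all other vertices by adding links one at a time, each with one new end. So $r(X)\leq|V(X)|$. By (a), forests and unbalanced cycles are independent, as is every set whose only cycle is unbalanced. This gives (b). In particular, a connected $X$ has rank $|V(X)|-1$ if it is balanced, and rank $|V(X)|$ otherwise. Now (c) follows by submodularity, and (d) follows by adding a spanning tree of $X$ to $Y-X$. In (e), each such bracelet extends to the union of a basis of $X$ and a basis of $Y$ without a change of nullity.

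By (a) and (b), a circuit $Z$ is a cycle, a theta, a handcuff or a disjoint union of unbalanced cycles. Assume that it has at least three components. Let $R$ be a path joining two of them, $C_1$ and $C_2$, and otherwise avoiding $Z$. For $g\in C_1$, the set $(Z\cup R)-g$ is independent by (a). But $Z\cup R$ contains two circuits, as $C_1\cup C_2\cup R$ is dependent. This contradiction proves (f).
\end{proof}

Thus $M$ is determined by $G$, its balanced cycles and its dependent bracelets. Also, a connected unbalanced subgraph $X$ is a framework for $M|X$. Call a bracelet {\sl bad} if it is dependent and $\cC$ is the class of frame matroids, or if it is independent and $\cC$ is the class of lifted-graphic matroids. A {\sl representation} is a framework with no bad bracelet. By (f), a matroid with a representation is in $\cC$. Conversely, a connected matroid of positive rank in $\cC$ comes from a connected biased graph. This graph is a representation if it is unbalanced, and otherwise it becomes one when two vertices are identified.

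Let $M$ be simple. A loop of $G$ is {\sl idle} if it lies in no star, or equivalently if it lies in a dependent bracelet. Moving an idle loop to another vertex gives another framework. It also takes a representation to a representation, since a lifted-graphic matroid does not depend on the positions of loops. If $G$ is $2$-connected, then by (b) and (e) an idle loop is spanned by every unbalanced cycle. In that case it is the only loop, and all bracelets are dependent.

Let $J$ be a connected balanced subgraph and $x\notin V(J)$. As in \cite{DF}, the links from $x$ to $J$ fall into {\sl classes}, two links being in the same class when they are parallel in $M/E(J)$. By (c), two such links and a path of $J$ form a balanced cycle exactly when the links are in the same class. So three links from distinct classes and a minimal tree of $J$ joining their ends form a theta that is a circuit. If there are exactly two classes, then we can {\sl split} $x$ into two vertices, one for each class, a loop at $x$ becoming an edge between them. The cycle matroid of the resulting graph is the restriction of $M$ to $J$ and these edges at $x$. Indeed, the two matroids have a common framework with the same balanced cycles and no bracelet.

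\begin{lem}\label{conn}
\mbox{}
\begin{itemize}
\item[(a)] If $M$ is $k$-connected with $r(M)\geq2k$, then each framework for $M$ is $(k-1)$-connected and has at least $k$ edges at each vertex.
\item[(b)] If $M$ has a $k$-connected framework $G$ and $\lambda_M(X)\leq k-3$, then $X$ or its complement has rank at most $\lambda_M(X)+1$.
\item[(c)] In a loopless $3$-connected graph $G$, at most $6\lambda_{M(G)}(X)$ vertices meet both $X$ and its complement.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be the complement of $X$, and set $b:=|V(X)\cap V(Y)|$. For (a), every star contains a cocircuit, and $\lambda_M(X)\leq b$ by Lemma \ref{basic}(b). For (b), we have $\lambda_{M(G)}(X)\leq\lambda_M(X)+1\leq k-2$. Since $M(G)$ is vertically $k$-connected, one of $X,Y$ spans $M(G)$, and so has rank at least $r(M)-1$ in $M$.

For (c), we may assume that $b\geq3$. Let $d_1,d_2,\ldots$ count the vertices of $V(X)\cap V(Y)$ in the components of $X$ and of $Y$. A component with $d_j\leq2$ is a set of parallel links with $d_j=2$, and no two such components meet. Hence $b\leq\sum_{d_j\geq3}d_j\leq3\sum(d_j-2)=6(\lambda_{M(G)}(X)-1)$.
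\end{proof}

\section{The Construction}
In this section, we prove Theorem \ref{main}(1) and (2). The main step is stated in a generality that will also serve in Section 6.

Let $M$ be a matroid of rank $n$. A {\sl four-terminal graph} for $M$ is a simple graph $K$ with $E(K)=E(M)$ and $|K|=n+2$, together with pairwise non-adjacent terminals $t_1,\ldots,t_4$, such that $J:=K-\{t_1,\ldots,t_4\}$ is $3$-connected and
\begin{itemize}
\item[(T1)] $M|E(K-t_j)=M(K-t_j)$ for each $j$;
\item[(T2)] for $v\in V(J)$, no edge at $v$ is spanned by $E(K-v)$;
\item[(T3)] each terminal has a neighbour, and any two terminals together have at least four distinct neighbours.
\end{itemize}
Such an $M$ is simple and connected. For $1\leq i\leq3$, an {\sl $i$-linkage} is a union of two vertex-disjoint paths, one joining $t_i$ to $t_4$ and one joining the other two terminals. Let $G_i$ be obtained from $K$ by identifying $t_i$ with $t_4$ and identifying the other two terminals. By (T1) and (T2), each $G_i$ is a framework for $M$, and its bracelets are exactly the $i$-linkages.

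\begin{lem}\label{rigid}
Let $K$ be a four-terminal graph for $M$, and let $H$ be a framework for $M$. Then, possibly after moving an idle loop of $H$, there is an $i$ such that every $i$-linkage is a bracelet of $H$. Consequently, $M\in\cC$ if and only if, for some $i$, no $i$-linkage is bad.
\end{lem}

\begin{proof}
Let $T_j$ be the set of edges of $K$ at $t_j$. By (T1), the set $E(J)$ together with edges from exactly $s\leq3$ of the sets $T_j$ has rank $n-3+s$.

\medskip\noindent{\bf Claim 1.} {\sl $E(J)$ is balanced in $H$.}

\begin{proof}[Subproof.]
Assume otherwise. If $H|E(J)$ is disconnected, then by Lemma \ref{basic}(d) and the $3$-connectivity of $M(J)$, some component is a single edge. This edge is spanned by the rest of $E(J)$, so it is an idle loop. Moving such loops, we may assume that $H|E(J)$ is connected. Its vertex set $W$ then has size $n-3$. Let $y_1,y_2,y_3$ be the other vertices.

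For each $i$, at most one $T_j$ has an edge with all its ends in $W\cup y_i$. So some $T_j$ consists of links between vertices in $\{y_1,y_2,y_3\}$. By Lemma \ref{basic}(a) these links all join the same pair, and there are at most two of them because $T_j$ is independent. If two of the sets $T_j$ were of this kind, then by (T3) and (T1) their union would be an independent set of four edges on three vertices. So exactly one is, and we may assume that it joins $y_1$ and $y_2$. Each $W\cup y_i$ then contains the ends of an edge from one of the other three sets, a different set for each $i$. Hence the $n-1$ vertices of $W\cup\{y_1,y_2\}$ induce a subgraph of rank $n$, a contradiction.
\end{proof}

So $H|E(J)=J$, and $H$ has two further vertices $y,y'$. Two edges $t_ju,t_ju'$ of $K$ form a circuit with a $(u,u')$-path of $J$. Hence, in $H$, each of $u,u'$ meets one of these two edges. This has two consequences. First, if an edge of $T_j$ joins $y$ and $y'$, then $|T_j|=1$, as otherwise such a circuit has a vertex of degree one. Second, if $|T_j|\geq3$ and all edges of $T_j$ meet $\{y,y'\}$, then each has the same end in $J$ in both graphs. Note also that each of $H-y$ and $H-y'$ has edges from at most two of the sets $T_j$.

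First assume that no edge joins $y$ and $y'$. Then the edges of two of the sets $T_j$ all meet $y$, and those of the other two all meet $y'$. Let $e=t_ju$ with $|T_j|\leq2$. By (T3), each of the other three sets has an edge that meets $u$ in neither $K$ nor $H$. These three edges and $E(J-u)$ have rank $n-1$ by (T1), and they do not span $e$ by (T2). So $e$ meets $u$ in $H$. Thus $H=G_i$ for some $i$.

Now assume that $T_4=\{h\}$, where $h$ joins $y,y'$ in $H$ and $h=t_4v$ in $K$. The other sets $T_j$ have at least three edges each. We may assume that all edges of $T_1$ meet $y$ and all edges of $T_2$ meet $y'$. For $u\in V(J)$, the set $X_u:=E(K-\{t_3,t_4,u\})\cup h$ has rank $n-1$, and so it spans $E(H-u)$. Let $e=t_3u$ with $u\neq v$. By (T2), $X_u$ does not span $e$. Neither does $X_v$, because $(X_v-h)\cup e$ has rank $n-1$ and does not span $h$. So $e$ joins $u$ and $v$ in $H$. If $t_3v$ is an edge, then it is spanned by $X_u$ for every $u\neq v$, and by $E(J)$ with the rest of $T_3$. It is therefore a loop of $H$ that is at $v$ or is idle, and we place it at $v$. Now a $3$-linkage forms two disjoint unbalanced cycles of $H$: its $(t_3,v)$-path, and its $(t_1,t_2)$-path together with $h$.
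\end{proof}

A basis $B$ is {\sl free} if $B\cup e$ is a circuit for every $e\notin B$. Removing a free basis from the set of bases gives a matroid \cite{CW}. This operation, called {\sl tightening}, is the reverse of relaxing a circuit-hyperplane. Each operation changes the rank of exactly one set.

\begin{proof}[Proof of Theorem \ref{main}(1).]
Let $J$ be obtained from $K$ by deleting the terminals. Any two vertices of $J$ avoid some $V_i\cup V_j$. The path $P_{ij}\cap J$ contains a neighbour of every other vertex of $J$, so $J$ is $3$-connected. Any two terminals together have neighbours of all four colours, so (T3) holds.

Represent each edge $uv$ of $K$ by $\mathbf e_u-\mathbf e_v$, and set
\[p:=\mathbf e_{t_1}+\mathbf e_{t_2}+\mathbf e_{t_3}-3\mathbf e_{t_4}.\]
Work over $\mathbb Q$ in the frame case and over $GF(2)$ in the lifted-graphic case. Let $M^\emptyset$ be obtained by extending $M(K)$ by $p$ and contracting $p$. (Over $GF(2)$ this is the folding construction of \cite{GPW}.) The rank of $X$ in $M^\emptyset$ is $r_{M(K)}(X)-1$ if $X$ spans $p$, and $r_{M(K)}(X)$ otherwise. Over $\mathbb Q$, a set spans $p$ when it connects all four terminals. Over $GF(2)$, a set $X$ spans $p$ when every component of $(V(K),X)$ has an even number of terminals.

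The two paths of $P_i$ are induced and cover $V(K)$. Hence, for each $e\notin P_i$, the set $P_i\cup e$ is a spanning tree whose leaves are terminals. So $P_i$ is a free basis of $M^\emptyset$ in the frame case, and a circuit-hyperplane in the lifted-graphic case. For $I\subseteq\{1,2,3\}$, let $M^I$ be obtained by tightening or relaxing $P_i$ for each $i\in I$. These operations do not interfere, as the sets $P_i$ are disjoint and have at least six elements. Then $M:=M_\cC(K)=M^{\{1,2,3\}}$.

The graph $K$ is a four-terminal graph for each $M^I$, and the bad linkages are exactly the sets $P_i$ with $i\in I$. By Lemma \ref{rigid}, $M^I\in\cC$ if and only if $I\neq\{1,2,3\}$. Finally, let $e\in E(M)$, say $e\in P_1$. Then $M\del e=M^{\{2,3\}}\del e$. Also $M/e=M^{\{1,3\}}/e$, since $e\notin P_2$. So both minors are in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2).]
Let $F$ be a graph with $m$ edges and no isolated vertex. Give each colour $2m$ non-terminal vertices, and index those of colours $1$ and $3$ by the half-edges of $F$. The six paths $P_{ij}$ can be chosen independently. Choose $P_{12}$ so that the half-edges at each vertex of $F$ occur consecutively among the vertices of colour $1$. Choose $P_{34}$ so that the two halves of each edge occur consecutively among the vertices of colour $3$. Choose $P_{13}$ so that the two copies of each half-edge are adjacent. Contracting subpaths of $P_{12}$ shows that $F$ is a minor of $J$. Moreover, $M(J)$ is a restriction of $M_\cC(K)$, and $K$ has $6(4m+1)$ edges.
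\end{proof}

\begin{rem}
This already disproves Conjecture \ref{conj}. Taking $F$ to be a $3$-connected cubic expander and using Lemma \ref{conn}(c), we obtain excluded minors whose branch-width is linear in their size.
\end{rem}

\section{The $6$-connected Examples}
In this section, we prove Theorem \ref{main}(3). Call a graph {\sl closed} if its vertex set is partitioned into four independent sets, any two of which induce a cycle. A closed graph is $6$-regular. One example is $K_4$ with every edge doubled.

\begin{lem}\label{cover}
For all integers $g,s\geq2$, there is a closed graph $\Gamma$ of girth at least $g$ such that, whenever $|S|\leq s$, some component of $\Gamma-S$ contains all but at most $s^2$ of the vertices of $\Gamma-S$.
\end{lem}

\begin{proof}
Let $\Gamma_0$ be a closed graph, let $T$ be a spanning tree, and let $u_1v_1,\ldots,u_mv_m$ be the other edges. Choose a prime $q>2^{m+2}$. Form $\Gamma$ from copies $T_a$ of $T$, for $a\in\mathbb Z_q$, by joining $u_j$ in $T_a$ to $v_j$ in $T_{a+2^j}$ for all $a$ and $j$. The total shift around each cycle of $\Gamma_0$ is non-zero, so the cycle lifts to a single cycle $q$ times as long. Hence $\Gamma$ is closed and has larger girth than $\Gamma_0$. By iterating, we may assume that $\Gamma$ has girth at least $g$ and that $2m>s$.

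Contracting the copies of $T$ gives a simple circulant graph of prime order and degree $2m$. It is $2m$-connected by the Cauchy--Davenport theorem. So the copies that avoid $S$ lie in one component of $\Gamma-S$. The set $U$ of vertices in the other components lies in at most $s$ copies, and so induces at most $|U|+\binom s2$ edges. Hence $6|U|\leq2|U|+s^2+6s$, and $|U|\leq s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3).]
Set $s:=42$ and $c:=s^2+s+4$. Take $\Gamma$ from Lemma \ref{cover} with $g$ large. Choose one edge on each of its six two-coloured cycles, pairwise at distance greater than $c$. Add terminals $t_1,\ldots,t_4$, and replace each chosen edge $uv$, where $u$ has colour $i$ and $v$ has colour $j$, by $ut_j$ and $vt_i$. The result is a $3$-connected Kempe graph $K$. Its girth and the distances between its terminals exceed $c$. The graph $J$ obtained by deleting the terminals has minimum degree five and girth at least $g$. By a theorem of Thomassen \cite{Tho83}, it has any prescribed graph as a minor when $g$ is large.

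It remains to show that $M:=M_\cC(K)$ is $6$-connected. Let $(A,B)$ be a partition of $E(M)$ with $\lambda_M(A)\leq4$. Then $\lambda_{M(K)}(A)\leq5$, unless $A$ or $B$ is some $P_i$. The exception cannot occur, because the complement of $P_i$ spans $M$. By Lemma \ref{conn}(c), at most $30$ vertices meet both $A$ and $B$. Let $S$ consist of those that lie in $\Gamma$, together with the twelve ends of the chosen edges. We may assume that all edges meeting the large component of $\Gamma-S$ are in $B$. The remaining vertices of $K$ number at most $c$, so they induce a forest in which no two terminals are connected. In particular, $A$ is independent.

Let $(V(K),B)$ have $\sigma$ components besides the large one. Each is a subtree of this forest. At least six edges of $A$ leave it if it has no terminal, and at least three leave it otherwise. At most $\sigma-1$ edges join two of these components.

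If none of them has a terminal, then $\lambda_M(A)=|A|-\sigma$. When $\sigma\geq1$ we have $|A|\geq5\sigma+1$, so $\sigma=0$. If one of them has a terminal, then $\lambda_M(A)=|A|-\sigma+1$. Here $|A|\geq3\sigma$ if they all have terminals, and $|A|\geq2\sigma+4$ otherwise, so $\sigma=1$. In both cases $\lambda_M(A)=|A|$. Hence $M$ is $6$-connected.
\end{proof}

\section{Extending Frameworks}
In this section, $M$ is a $6$-connected matroid of large rank $n$. An element $f$ is {\sl extendable} if every framework $H$ for $M\del f$ has at most two vertices $z$ with $f\notin\cl_M(E(H-z))$. Our aim is to find an extendable element when the branch-width is large.

\begin{lem}\label{extend}
If $f$ is extendable and $M\del f\in\cC$, then $M$ has a framework in which every bad bracelet contains $f$. This remains true when an idle loop is moved.
\end{lem}

\begin{proof}
Let $H$ be a representation of $M\del f$. If there are two vertices $z$ as above, add $f$ as a link between them. Otherwise add $f$ as a loop, at such a vertex if there is one. No set $\cl_M(E(H-z))$ changes. So we obtain a framework for $M$, and any idle loop other than $f$ was already idle in $H$.
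\end{proof}

We give two sufficient conditions for an element to be extendable.

\begin{lem}\label{paths}
Assume that $M$ has a restriction $M(K)$ in which the ends of an edge $f$ are joined by four internally disjoint paths of $K\del f$. Then $f$ is extendable.
\end{lem}

\begin{proof}
Let $R_1,\ldots,R_4$ be the paths, let $X$ be their union, and let $H$ be a framework for $M\del f$. The matroid $M|X$ has nullity three and no coloop. So $H|X$ has minimum degree at least two, and its degrees satisfy $\sum(\deg z-2)\leq6$. If $f\notin\cl(E(H-z))$, then every $R_i$ has an edge at $z$. Assume that there are three such vertices. Then each has degree one in every $H|R_i$, and all other vertices of $H|X$ have degree two. Two links at a vertex of degree two are in series in $M|X$, so they lie in the same $R_i$. Hence $H|R_1$ has exactly three vertices of odd degree, which is impossible.
\end{proof}

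\begin{lem}\label{fixed}
Let $N$ be $M$ or $M\del e$, and let $G$ be a framework for $N$. Let $C$ be a circuit of $N$, and let $f\in C$ be such that $G\del f$ is $4$-connected. Assume that $C$ has no loop, or has two loops of which $f$ is one. If $N|E(G\del f-w)$ is $3$-connected and non-graphic for every $w\in V(C)$, then $f$ is extendable.
\end{lem}

\begin{proof}
Let $H$ be a framework for $M\del f$, and let $w\in V(C)$. The set $F:=E(G\del f-w)$ has rank $n-1$ and is unbalanced in $H$. If $H|F$ is connected, then it avoids a vertex of $H$. Otherwise, by Lemma \ref{basic}(d), some component is a single edge, and the rest of $F$ spans $F$ and avoids a vertex. In both cases there is a vertex $y_w$ with
\[\cl_M(E(H-y_w))=\cl_M(F)=\cl_M(E(G-w)).\]
These vertices are distinct, and $f\in\cl_M(E(H-y_w))$ unless $w$ is an end of $f$. Each link $ww'$ of $C-f$ joins $y_w$ and $y_{w'}$ in $H$. If $C$ has no loop, then $C-f\subseteq E(H-z)$ for every other vertex $z$ of $H$, and we are done. Otherwise $f$ has only one end. The other loop of $C$ is not idle, so it meets some $y_w$ in $H$. Hence the same inclusion fails for at most one $z$.
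\end{proof}

When the hypothesis of Lemma \ref{fixed} fails, we will find a large graphic restriction and apply Lemma \ref{paths}. We need the following consequence of the descriptions of graphic frame matroids by Chen, DeVos, Funk and Pivotto (\cite{CDFP}, Corollary 1.3) and of graphic subspaces by Shih (\cite{Shih}; see \cite{GPW}, Theorem 10).

\begin{thm}\label{list}
Let $J$ be a $3$-connected framework for $M(K)$, where $K$ is simple and $3$-connected. Assume that $J$ has no dependent bracelet, or that every cycle of $K$ has all degrees even in $J$. Then, up to the position of an idle loop, one of the following holds.
\begin{itemize}
\item[(i)] $J$ is obtained from $K$ by identifying two vertices, or by deleting a vertex and turning each of its edges into a loop at the other end.
\item[(ii)] There is a set $Z\subseteq V(J)$ such that each component of $J-Z$ has at most three neighbours, and the edges meeting it form a balanced set. Moreover, $J[Z]$ has tree-width at most four after the neighbourhood of each component is made into a clique.
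\end{itemize}
\end{thm}

Outcome (i) covers the pinches and simple curlings of \cite{CDFP}. Outcome (ii) covers the twistings, in which balanced pieces are glued on one triple of vertices, or on the consecutive triples of a cyclic sequence.

Seymour and Thomas \cite{ST} proved that a graph $G$ has tree-width at least $\theta-1$ if and only if it has a {\sl haven} of order $\theta$. This is a map $\beta$ that assigns to each set $S$ of fewer than $\theta$ vertices the vertex set of a component of $G-S$, with $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$. Below, {\sl bounded} means bounded independently of $\theta$, and $\theta$ is large compared with all such bounds. For bounded $S$, the graph $G[\beta(S)]$ has large tree-width, and so has many disjoint cycles of length at least three.

A {\sl $k$-pocket} is a connected vertex set $U$ whose neighbourhood $N_G(U)$ has size at most $k$, and which is not $\beta(N_G(U))$.

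\begin{lem}\label{pocket}
For bounded $k$, the union of the $k$-pockets containing a vertex $u$ is empty or is a $k4^k$-pocket.
\end{lem}

\begin{proof}
We use the bound on important separators \cite{Marx,CLL}: for any vertex set $Y$, at most $4^k$ sets are maximal among the components containing $u$ that can be cut off from $Y$ by at most $k$ vertices outside $Y$. Assume that $4^k+1$ maximal $k$-pockets contain $u$. Let $S$ be the union of their neighbourhoods, and set $Y:=\beta(S)$. Each of them is such a component, and every such component is a $k$-pocket, a contradiction. So there are at most $4^k$ maximal pockets. Their union is connected and avoids $\beta(S)$, where $S$ is again the union of their neighbourhoods.
\end{proof}

\begin{lem}\label{graphic-part}
Let $G$ be a framework for a restriction $N$ of $M$, with a haven $\beta$ of large order. Assume that $J:=G\del f-w$ is $3$-connected, and that $N|E(J)$ is graphic or is not $3$-connected. Then there are a set $S$ of at most $15$ vertices with $w\in S$, and a graph $K$, such that
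\begin{itemize}
\item[(1)] $E(K)$ is the set of edges of $G-w$ that meet $\beta(S)$, and $M(K)=N|E(K)$;
\item[(2)] $V(K)$ consists of $\beta(S)$ and at most $16$ other vertices;
\item[(3)] each vertex of $\beta(S)$ meets the same edges in $K$ as in $G-w$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S_0$ consist of $w$ and the ends of $f$. We choose $S\supseteq S_0$. If the edge set in (1) is balanced, then $K$ can be taken to be a subgraph of $G$. So we may assume that $J$ is unbalanced.

Assume that $N|E(J)$ has a $1$- or $2$-separation $(A,B)$. If $B$ spans $M(J)$, then $B$ is balanced and $|A|\leq2$, since $N$ has no circuit of size at most three. We then add $V(A)$ to $S_0$. If neither side spans $M(J)$, then $\lambda_{M(J)}(A)\geq2$. By Lemma \ref{basic}(b), equality holds and both sides are balanced. We then add $V(A)\cap V(B)$, which has size at most $12$ by Lemma \ref{conn}(c).

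So we may assume that $N|E(J)$ is $3$-connected and graphic. We check the hypothesis of Theorem \ref{list}. Assume that $J$ has a dependent bracelet. Then each $J-v$ is unbalanced, so each star of $J$ is a cocircuit and meets every circuit evenly. It suffices to show that no star contains a loop. A non-idle loop at $v$ forms an independent bracelet with a cycle $C$ of the dependent bracelet, and $C$ is not a loop. Two paths from $v$ to $C$ that share only $v$ then give two handcuffs that are circuits. Their symmetric difference is a path, which is impossible in a binary matroid.

In outcome (i) of Theorem \ref{list}, add to $S_0$ the identified vertex and the end of the idle loop, if these exist, and take $K$ to be a subgraph of the graph given there. In outcome (ii), $G$ has a tree-decomposition whose bags have size at most eight, apart from leaf bags $U\cup N_J(U)\cup S_0$ for the components $U$ of $J-Z$. The haven must point to one of these leaves. That is, $\beta(S)\subseteq U$ for some $U$ and $S:=S_0\cup N_J(U)$, so the set in (1) is balanced.
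\end{proof}

\begin{lem}\label{exists}
Assume that $M$ has sufficiently large branch-width. Let $N$ be $M$ or $M\del e$, and let $G$ be a framework for $N$. Let $Y\subseteq E(G)$ contain at most two cycles, with $Y=\emptyset$ if $N\neq M$. Then some element of $E(N)-Y$ is extendable.
\end{lem}

\begin{proof}
The matroid $N$ is $5$-connected, and its circuits have at least six elements. Since $\lambda_N(X)\leq|V(X)\cap V(E(G)-X)|$, the graph $G$ has large branch-width. So it has a haven $\beta$ of large order.

\medskip\noindent{\bf Claim 1.} {\sl For every bounded $S$, there are a circuit $C$ with $V(C)\subseteq\beta(S)$ and an edge $f\in C-Y$ such that $G\del f$ is $4$-connected, and $C$ has no loop or has two loops of which $f$ is one.}

\begin{proof}[Subproof.]
For any bounded $S'\supseteq S$, choose two disjoint cycles in $G[\beta(S')]$, of length at least three and not contained in $Y$. Together with a path of $G[\beta(S')]$ joining them, they contain a circuit $C$, and $C$ contains one of the two cycles, say $C_0$. If $N=M$, then $G$ is $5$-connected and any $f\in C_0-Y$ will do.

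Let $N\neq M$. If $G[\beta(S)]$ has two loops or two $2$-cycles, then they are disjoint and lie in a common circuit of $N$ within $\beta(S)$. We take $f$ in one of them. Otherwise, since each vertex lies on at most one $2$-cycle, we can choose $S'$ so that no vertex of $\beta(S')$ lies on a loop or a $2$-cycle. Then each vertex of $C_0$ has at least five neighbours. Mader \cite{Mader} proved that, in a simple $4$-connected graph, a cycle all of whose edges are needed for $4$-connectivity has a vertex of degree four. So some $f\in C_0$ will do.
\end{proof}

Set $c:=19\cdot4^{19}$ and $t:=2c+1$. Assume that the lemma fails. Applying Claim 1 repeatedly, with Lemmas \ref{fixed} and \ref{graphic-part}, we obtain distinct vertices $w_1,\ldots,w_t$ with corresponding sets $S_i$ and graphs $K_i$. Each $K_i$ inherits a haven, which assigns to $R$ the component of $K_i-R$ containing $\beta(S_i\cup(R\cap\beta(S_i)))$.

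By Lemma \ref{pocket}, there is a bounded set $S^*\supseteq S_1\cup\cdots\cup S_t$ such that, for every $i$, the set $\beta(S^*)$ avoids
\begin{itemize}
\item every $c$-pocket of $G$ that contains $w_i$, and
\item every $4$-pocket of $K_i$ that contains a vertex outside $\beta(S_i)$.
\end{itemize}
Choose a link $f=uv\notin Y$ with $u,v\in\beta(S^*)$. The union of the $19$-pockets of $G$ containing $u$ has at most $c$ neighbours and contains no $w_i$. The same holds for $v$. So we can fix $i$ such that $w_i$ is not adjacent to any $19$-pocket containing $u$ or $v$.

By Lemma \ref{paths} and Menger's theorem, a set $R$ of at most three vertices separates $u$ from $v$ in $K_i\del f$. Of the components of $K_i\del f-R$ containing $u$ and $v$, at least one is a $4$-pocket of $K_i$. Let $U$ be its vertex set. Then $U\subseteq\beta(S_i)$, so $U$ is a $19$-pocket of $G$ and is not adjacent to $w_i$. Hence the set $A$ of edges of $G\del f$ meeting $U$ lies in $K_i$, where all its ends are in $U\cup R$. Thus $r(A)\leq|U|+2$, while $r(E(N)-A-f)\leq n-|U|$. So $\lambda_N(A)\leq3$. But $A$ and its complement each have at least four elements, contrary to the $5$-connectivity of $N$.
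\end{proof}

\section{The $6$-connected Case}
In this section, we prove Theorem \ref{converse}. Let $M$ be a $6$-connected excluded minor for $\cC$ with large branch-width, and so with large rank $n$. Every framework for $M$ is $5$-connected and has a bad bracelet. Since circuits and cocircuits have at least six elements, the following hold in every framework, and will be used without reference.
\begin{itemize}
\item For $j\leq4$, any $j$ vertices induce at most $j$ edges.
\item Deleting at most five edges leaves an unbalanced graph.
\end{itemize}

\begin{lem}\label{no-apex}
For every framework $G$ for $M$ and every vertex $x$, the graph $G-x$ has an unbalanced cycle that is not a loop.
\end{lem}

\begin{proof}
Assume otherwise. If there is an idle loop, move it to $x$. If not, replace each loop at a vertex $v\neq x$ by a link $vx$. The result is a framework with no bracelet, a contradiction.
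\end{proof}

So every star is a cocircuit, and moving an idle loop changes no star.

\begin{lem}\label{two}
Let $G,H$ be frameworks for $M$, and let $f\in E(M)$. Assume that, wherever their idle loops are placed, $G$ has a bad bracelet avoiding $f$ and $H$ does not. Then $G$ has vertices $x,x'$ such that, when any idle loop is placed at $x$, the graph $J:=G-\{x,x'\}$ is balanced and each of $x,x'$ has exactly two classes of links to $J$.
\end{lem}

\begin{proof}
Let $U$ be the set of vertices of $G$ whose stars are not stars of $H$, and define $U'\subseteq V(H)$ symmetrically. Then $|U|=|U'|$. The stars determine a framework up to the position of an idle loop, so $U\neq\emptyset$. If $U=\{x\}$ and $U'=\{y\}$, then $G-x$ and $H-y$ have the same links, and Lemma \ref{no-apex} gives $D_G(x)=D_H(y)$. So $|U|\geq2$. Set $F_x:=E(M)-D_G(x)$.

\medskip\noindent{\bf Claim 1.} {\sl If $x\in U$ and $F_x$ is unbalanced in $H$, then there is a set $X\subseteq F_x$ with $|X|\leq2$ and $r(F_x-X)=n-2$, such that every link of $G$ in $X$ has both ends in $U$.}

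\begin{proof}[Subproof.]
Place any idle loop of $G$ away from $x$, so that $F_x=E(G-x)$. Since $x\in U$, no subset of $F_x$ of rank $n-1$ avoids a vertex of $H$. So $H|F_x$ is spanning, unbalanced and of rank $n-1$, and hence disconnected. The graph $G-x$ is a $4$-connected framework for $M|F_x$. By Lemmas \ref{basic}(d) and \ref{conn}(b), some component $X$ of $H|F_x$ has at most two edges. As $F_x-X$ avoids a vertex of $H$ and is connected and spanning in $G-x$, it has rank $n-2$. If $a$ is an end in $G$ of a link in $X$, then $D_G(a)$ meets both $X$ and $F_x-X$. No star of $H$ does so.
\end{proof}

\noindent{\bf Claim 2.} {\sl For each $x\in U$, the set $F_x$ is balanced in $H$. The same holds with $G$ and $H$ interchanged.}

\begin{proof}[Subproof.]
Assume that the claim fails for $x\in U$. Without using $f$, we first derive a description of $G$ and $H$ that is symmetric in the two graphs. A contradiction to this description then proves both assertions.

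Take a minimal set $X$ as in Claim 1. If $G$ has an idle loop, then it lies in $X$; move it to $x$ and remove it from $X$. Now $J_0:=(G-x)\del X$ is balanced, and no edge of $X$ is idle or is spanned by $J_0$. By Lemma \ref{no-apex}, $X$ contains a link $ab$. As $a,b\in U$, Claim 1 shows that, for each $c\in\{a,b\}$,
\begin{itemize}
\item[$(*)$] $F_c$ is balanced in $H$, or $G-c$ can be made balanced by deleting two edges.
\end{itemize}
Consider the classes of links from $x$ to $J_0$. Deleting $X$ and the edges at $x$ outside any one class makes $G$ balanced. So at least four edges at $x$ lie outside each class.

Assume that there are at least three classes. If one of $a,b$ is not adjacent to $x$, let it be $a$. Otherwise $\{x,a,b\}$ induces a triangle and no other edge. In this case, if there are exactly three classes, then at most one is a singleton, and we name $a,b$ so that $\{xa\}$ is not a class. In all cases $G-a$ retains at least three classes, and at least three edges at $x$ outside each class.

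The graph $J_0-a$ is $2$-connected. Delete two edges from $G-a$. If $J_0-a$ stays connected, then two classes, or a loop at $x$, survive. If not, then both edges were in $J_0-a$, and two classes reach the same one of its two components. So the second alternative in $(*)$ fails for $a$. Next, three classes give a theta in $G-a$ that is a circuit, with branch vertices $x$ and $v$, say. At most two edges join $x$ to $v$, so $G-\{a,v\}$ is connected and unbalanced. Hence a cocircuit of $M|F_a$ meets this circuit in exactly the three edges at $v$. So $M|F_a$ is not binary, and the first alternative fails too.

Thus there are exactly two classes. Split $x$ into $y_1,y_2$ in $G\del X$ to obtain a graph $K$ with $M(K)=M\del X$. Then $K$ is $4$-connected. For $c\in\{a,b\}$, the graph $K-c$ has three internally disjoint $(y_1,y_2)$-paths, which are unbalanced cycles of $G-c$. By $(*)$, the set $F_c$ is balanced in $H$. So $K-a$ and $K-b$ both appear as spanning subgraphs of $H$, and they agree on $K-\{a,b\}$. An edge $ab$ of $K$, if there is one, is spanned by each of two other internally disjoint $(a,b)$-paths. It is therefore a loop of $H$ that is idle or is at the common image of $a$ and $b$. After moving it if necessary, $H\del X$ is obtained from $K$ by identifying $a$ and $b$.

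The set $E(K-y_i)$ has rank $n-1$ and spans no edge of $X$. So every edge of $X$ joins $y_1$ and $y_2$ in $H$. If some $g\in X$ were in $F_c$ with $c\in\{a,b\}$, then every $(y_1,y_2)$-path of $K-c$ would span $g$, so $g$ would lie in no star of $G$. Hence every edge of $X$ joins $a$ and $b$ in $G$. This is the symmetric description.

A bad bracelet of $G$ avoiding $f$ now consists of a $(y_1,y_2)$-path $Q$ of $K$ and a cycle through $a$ and $b$. If this cycle consists of an edge of $X$ and an $(a,b)$-path of $K$, then the bracelet is also a bracelet of $H$, a contradiction. So the cycle is $X$. Since $Q\cup X$ is a theta in $H$, the bad bracelets are the dependent ones. Let $R$ be an $(a,b)$-path of $K-\{y_1,y_2\}$ avoiding $f$. Then $R\cup X$ is a theta in $G$ and a bracelet of $H$, again a contradiction.
\end{proof}

\noindent{\bf Claim 3.} {\sl Let $x,x'\in U$ be distinct, and let $J$ be $G-\{x,x'\}$ with any idle loop deleted. Then $J$ is balanced, or becomes balanced on deleting one edge whose ends are in $U$.}

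\begin{proof}[Subproof.]
Assume that $J$ is unbalanced. Then $E(J)$ meets the star of every vertex of $H$. This is clear for vertices outside $U'$, and follows from Claim 2 for those in $U'$. Also by Claim 2, $H|E(J)$ is balanced. It has rank $n-2$, so it has two components, each a separator of $M|E(J)$. By Lemma \ref{conn}(b), one of them is a single edge $g$. So $J\del g$ has rank $n-3$ and is balanced. As in Claim 1, the ends of $g$ are in $U$.
\end{proof}

Fix distinct $x,x'\in U$, place any idle loop at $x$, and set $J:=G-\{x,x'\}$. Assume that $J$ is unbalanced or that $|U|\geq3$. In the first case, let $g$ be the edge given by Claim 3. Since four vertices induce at most four edges, we can choose an end $a$ of $g$ such that $g$ and the edges induced by $\{a,x,x'\}$ together number at most three. If $J$ is balanced, let $a$ be any third vertex of $U$.

Claim 3 gives a balanced subgraph for each of the three pairs in $\{a,x,x'\}$. Since $G-\{a,x,x'\}$ is $2$-connected, two applications of Lemma \ref{basic}(c) show that their union is balanced. But this union omits at most five edges of $G$, a contradiction. So $U=\{x,x'\}$ and $J$ is balanced.

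By Lemma \ref{no-apex}, $x'$ has at least two classes of links to $J$. Three classes would give a circuit in $F_x$ with three edges in the star of a vertex of $J$. This star is a star of $H$, and the circuit is a cycle of $H$ by Claim 2, a contradiction. The same argument applies to $x$.
\end{proof}

\begin{lem}\label{four}
$M$ has a four-terminal graph in which any two terminals together meet at least six edges.
\end{lem}

\begin{proof}
Apply Lemma \ref{exists} to a representation of some $M\del e$. By Lemma \ref{extend}, $M$ has a framework $G$. If $G$ has no idle loop, let $Y$ be a bad bracelet.

Assume that $G$ has an idle loop $\ell$. Then all bracelets are dependent, and so all are bad. When $\ell$ is placed at $z$, some bad bracelet avoids $f$ unless $f=\ell$ or $G\del\{\ell,f\}-z$ is balanced. At most one edge $f\neq\ell$ has the latter property for some $z$. Indeed, if distinct edges $f,f'$ have it for $z,z'$, then the union of the two balanced subgraphs is balanced by Lemma \ref{basic}(c). This contradicts Lemma \ref{no-apex} if $z=z'$, and otherwise the union omits at most five edges. Let $Y$ consist of $\ell$ and the exceptional edge, if there is one.

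In both cases, Lemmas \ref{exists} and \ref{extend} give an element $f\notin Y$ and a framework $H$ to which Lemma \ref{two} applies. Let $x,x',J$ be as in that lemma. Let $Z$ be the set of edges induced by $\{x,x'\}$, so that $|Z|\leq2$. Split $x$ and $x'$ in $G\del Z$ to obtain a graph $K$ with four terminals. Conditions (T1) and (T2) hold for $M\del Z$. The edges at any two terminals, together with $Z$, contain a cocircuit and so number at least six. Two terminals have at most one common neighbour, and none if $|Z|=2$. So (T3) holds, and $K$ is a four-terminal graph for $M\del Z$. It remains to show that $Z=\emptyset$.

The two-paths theorem \cite{Sey80,Tho80} implies that $K$ has an $i$-linkage for each $i$, unless $K$ is planar or some non-empty set of non-terminal vertices has at most three neighbours. The second possibility is excluded by (T3) and the $5$-connectivity of $G$. The first is excluded because $K$ has girth at least six and at least $3(n-2)$ edges.

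Let $x_i,x_i'$ be the two identified vertices of $G_i$. Add each edge of $Z$ to $G_i$ as a loop at $x_i$ if it is spanned by $E(G_i-x_i')$. Failing that, add it as a loop at $x_i'$ if it is spanned by $E(G_i-x_i)$, and otherwise as a link $x_ix_i'$. The result is a framework for $M$, so it has a bad bracelet, with one cycle through each of $x_i,x_i'$. If neither cycle is a loop, then the bracelet is an $i$-linkage. If one is a loop, then two applications of Lemma \ref{basic}(e) show that every $i$-linkage is bad. So there is a bad $i$-linkage for each $i$. By Lemma \ref{rigid} we have $M\del Z\notin\cC$, and hence $Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}.]
Let $K$ be given by Lemma \ref{four}, and let $J$ be obtained by deleting its terminals. By Lemma \ref{rigid}, there is a bad $i$-linkage $P_i$ for each $i$.

\medskip\noindent{\bf Claim 1.} {\sl For every such choice, $P_1\cup P_2\cup P_3=E(K)$.}

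\begin{proof}[Subproof.]
Assume that an edge $g$ is in no $P_i$. If $g$ meets a terminal, then $K\del g$ still satisfies (T3), since two terminals have at most one common neighbour. So $M\del g\notin\cC$ by Lemma \ref{rigid}, a contradiction. Hence $g=uv\in E(J)$.

Let $R$ be a minimum set of vertices separating $u$ from $v$ in $K\del g$, chosen so that the component $U$ of $K\del g-R$ containing $u$ is minimal. Then no minimum separator meets $U$. Let $A$ be the set of edges of $K\del g$ meeting $U$, and let $B$ be the set of its other edges. As $M\del g$ is $5$-connected, $r(A)+r(B)\geq n+4$. By (T1) and Lemma \ref{basic}(b), ranks in $M$ are at most ranks in $M(K)$. So $r(A)\leq|U|+|R|-1$ and $r(B)\leq n+1-|U|$. If $U$ has no terminal, then Lemma \ref{basic}(b) improves the second bound to $n-|U|$.

Hence either $|R|\geq5$, or $|R|=4$ and $U$ contains a terminal. In both cases there is a terminal $t$ such that $K\del g-t$ has four internally disjoint $(u,v)$-paths. By (T1) and Lemma \ref{paths}, $g$ is extendable. Lemmas \ref{extend} and \ref{rigid} now show that some $P_i$ contains $g$, a contradiction.
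\end{proof}

Every vertex of $J$ has degree at least six in $K$. So each $P_i$ covers $V(K)$, and $P_1,P_2,P_3$ partition $E(K)$. In particular, each $P_i$ is determined by the other two, so there are no other bad linkages. If a path of $P_i$ had a chord, then Lemma \ref{basic}(e) would give another bad $i$-linkage. So all six paths are induced.

Colour each vertex with the vector in $\{0,1\}^3$ whose $i$th entry is $0$ exactly when the vertex lies on the path of $P_i$ through $t_4$. An edge of $P_i$ keeps the $i$th entry and changes the other two. So only the four vectors of even weight occur, one at each terminal, and the colouring is proper. The vertex set of each of the six paths is the union of the colour classes of its ends. Hence $K$ is a Kempe graph.

Now $M$ and $M_\cC(K)$ both have $K$ as a four-terminal graph, with the same bad linkages. Every cycle or bracelet of $G_1$ is a linkage or lies in some $K-t_j$. So the two matroids have the same balanced cycles and the same dependent bracelets in $G_1$, and $M=M_\cC(K)$. Finally, the star of a vertex of $J$ has six elements, so $M$ is not $7$-connected.
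\end{proof}

\end{document}
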